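\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{remk}[equation]{Remark}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathfrak D}
\newcommand{\mxx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Symmetric $2\times2$ Hypergeometric Operators]{An Elementary Classification of the Symmetric $2\times2$ Hypergeometric Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible real $2\times2$ hypergeometric matrix Bochner pairs by hand. The proof attaches to the operator two matrix polynomials, of degrees at most two and one, which must be symmetric with respect to the weight. We recover the three families that Casper found by Gr\"obner basis computations, together with their defining equations. We also show that his list is incomplete, and we determine all the remaining pairs.
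\end{abstract}
\maketitle

\section{Introduction}
A hypergeometric matrix differential operator, in the sense of Tirao \cite{T}, has the form
\[
\D=\partial_x^2(1-x^2)I+\partial_x(A_{11}x+A_{10})+A_0
\]
with constant matrices $A_{11},A_{10},A_0$, and acts on matrix polynomials from the right. A weight matrix is a smooth, integrable, positive definite matrix function $W$ on $(-1,1)$. The two form a \textbf{hypergeometric matrix Bochner pair} if $\D$ is symmetric for $\langle P,Q\rangle=\int PWQ^*\,dx$. Below, a \textbf{pair} always means a real $2\times2$ pair of this kind.

The main result of Casper \cite[Theorems 1.5 and 1.7]{C} asserts that the irreducible pairs form three explicit families. Its proof turns the ad-condition on the recurrence coefficients into more than forty very large polynomial equations, which took a computer several days to solve. Casper asks for a way around this computation, and we know of no other proof.

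We give one here. The symmetry of $\D$ forces a certain quadratic matrix polynomial $F$ to be symmetric with respect to $W$ at each point. Differentiating once produces a \emph{linear} matrix polynomial $G$ with the same property. If $F$ and $G$ do not commute, their commutator determines $W$, which is then a Jacobi weight times a matrix polynomial of degree at most three. If they commute and $F\ne0$, then $W$ splits along the eigenvectors of $F$. If $F=0$, we are left with Gauss's equation. Recurrence coefficients play no part.

The statement in \cite{C} needs a correction: \emph{its three families do not exhaust the irreducible pairs}. Section \ref{counter} gives a small counterexample. We therefore prove a corrected classification, under the same hypotheses, whose first three families are Casper's.

\subsection{The classification}
As in \cite{C}, we work up to translation $\D\mapsto\D+\kappa I$, conjugation $(W,\D)\mapsto(UWU^*,U\D U^{-1})$, and reflection $x\mapsto-x$. A pair is \textbf{reducible} if conjugation makes both $W$ and $\D$ diagonal. Put
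\[
u=\frac{1-x}2,\qquad v=1-u,\qquad q=uv.
\]
We use $u\in(0,1)$ as the variable, and primes denote $d/du$. Then
\[
\D=\partial_u^2\,qI+\partial_uA+A_0,\qquad A=-\tfrac12(A_{11}x+A_{10}),\qquad A'=A_{11},
\]
and reflection exchanges $u$ and $v$. For $\alpha,\beta>0$ we write
\[
w=u^{\alpha-1}v^{\beta-1},\qquad \tau=(qw)'/w=\alpha v-\beta u,
\]
and we define $w_i,\tau_i$ in the same way from $\alpha_i,\beta_i>0$. The standard basis vectors are $e_1,e_2$.

\begin{thm}[Classification Theorem]\label{main}
Up to translation, conjugation and reflection, the irreducible pairs are exactly the following. Throughout, $k,k_1,k_2>0$.

\smallskip\noindent
\textbf{(I)--(VI)} $W=wP$ and $A=\tau I+M$, where
\begin{equation}\label{normal}
P=\mxx{vX}{qY}{qY}{uZ},\qquad M=\mxx{-nu}{bv}{-cu}{mv},\qquad A_0=\mxx{a_{11}}{a_{12}}{a_{21}}0
\end{equation}
are given by a row of the table
{\small\[
\renewcommand{\arraystretch}{1.4}
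\begin{array}{c|c|ccc|ccc}
&(m,n,b,c)&X&Y&Z&a_{11}&a_{12}&a_{21}\\\hline
\mathrm{I}&(2,2,0,0)&(1+k)v&1&u&\beta-\alpha&\beta&\frac{\alpha}{1+k}\\
\mathrm{II}&(2,1,-1,0)&v+k&1&u&\beta-\frac{\alpha}{1+k}&\beta&\frac{\alpha}{1+k}\\
\mathrm{III}&(1,1,k,k)&1&0&1&\text{arbitrary}&-k\beta&-k\alpha\\
\mathrm{IV}&(3,1,k-1,1)&v+ku&1&u&\beta-\alpha+k(2\alpha+1)&(1-k)\beta&\alpha\\
\mathrm{V}&(4,1,-1,2)&v+ku^2&1-2ku&u-4ku^2&\frac{4\beta-\alpha}2&\beta&\alpha\\
\mathrm{VI}&(5,1,-1-k,3)&v-kq+k^2u^2&1-2ku&u-3ku^2&\frac{3\beta-\alpha+1}2&(1+k)\beta&\alpha
\end{array}
\]}
In (V) we require $k=\frac{\alpha+2\beta}{8\alpha+8}<\frac14$, and in (VI) we require $k=\frac{\alpha+\beta+1}{4\alpha+6}<\frac13$.

\smallskip\noindent
\textbf{(VII)} Let $\pi$ be the monic orthogonal polynomial of degree $j\in\{1,2\}$ for $w_2$. Suppose that $\alpha_1+\beta_1=\alpha_2+\beta_2+2j$ and, if $j=2$, that $\alpha_1-\alpha_2=\frac{4(\beta_2+1)}{\alpha_2+\beta_2+2}$. With $p=(\pi,1)^T$,
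\begin{gather*}
W=kw_1e_1e_1^T+w_2pp^T,\qquad A=\mxx{\tau_1}{2q\pi'+(\tau_2-\tau_1)\pi}0{\tau_2},\\
A_0=\diag\bigl(-j(j-1+\alpha_2+\beta_2),\,0\bigr).
\end{gather*}

\noindent
\textbf{(VIII)} Let $\alpha_1+\beta_1=\alpha_2+\beta_2=2$ and $\alpha_1\ne\alpha_2$. With $p_i=(\tau_i,1)^T$,
\[
W=kw_1p_1p_1^T+w_2p_2p_2^T,\qquad A=\mxx{\tau_1+\tau_2}{-4q-\tau_1\tau_2}10,\qquad A_0=\diag(-2,0).
\]

\noindent
\textbf{(IX)} Let $\alpha\neq\beta$. With $\theta=(\alpha+\beta)/2$, $\nu=(\beta-\alpha)/2$, $t=\sqrt u$ and $p_\pm=(1,\pm t)^T$,
\[
W=\sum_\pm\frac{(1\mp t)^{\alpha-1}(1\pm t)^{\beta-1}}t\,p_\pm p_\pm^T,\qquad
A=\mxx{\frac v2-\theta u}\nu{\nu u}{\frac{3v}2-\theta u},\qquad A_0=\frac12\mxx\theta0\nu0.
\]

\noindent
\textbf{(X)} Let $a,b,\xi,\eta$ be real, with $0<|\xi|,|\eta|<1$ and $a+b=\xi+\eta$, and suppose that
\begin{equation}\label{gamma}
\frac{k_1\Gamma(1+\xi)^2}{\Gamma(a)\Gamma(b)\Gamma(1+\xi-a)\Gamma(1+\xi-b)}
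+\frac{k_2\Gamma(1-\xi)^2}{\Gamma(1-a)\Gamma(1-b)\Gamma(a-\xi)\Gamma(b-\xi)}=0.
\end{equation}
With $f_1={}_2F_1(a,b;1+\xi;u)$, $f_2=u^{-\xi}\,{}_2F_1(a-\xi,b-\xi;1-\xi;u)$ and $p_i=(f_i,uf_i')^T$,
\[
W=u^\xi v^\eta\sum_{i=1}^2k_ip_ip_i^T,\qquad A=q'I+\mxx{\xi v-\eta u}{2v}{2ab\,u}{\eta u-\xi v},\qquad A_0=\tfrac12A'.
\]
\end{thm}

Some of these families overlap. The next theorem expresses (I)--(III) in the coordinates of Casper's classifying space. Let
\[
B=\Bigl(\int xW\,dx\Bigr)\Bigl(\int W\,dx\Bigr)^{-1},\qquad \lambda=\tfrac12\tr A_{11},\qquad \gamma=\tfrac12\tr A_{10}.
\]
Our $B$ is his $B(0)$, and $\varepsilon$ below is his $b-1$.

\begin{thm}[Classifying Space]\label{space}
The pairs (I)--(III) can be normalized so that $A_0=\diag(a,-a)$ and the following equations hold.

\smallskip\noindent
\textbf{(I)} $A_{11}=\lambda I$, $B_{12}=1$, and
\[
(a-1)B_{11}=(a+1)B_{22},\qquad \lambda^2B_{22}^2=\bigl((4a^2-\lambda^2)B_{21}+4\bigr)(a-1)^2.
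\]
\textbf{(II)} With $\omega=1-2aB_{21}$,
\begin{gather*}
A_{11}=\mxx{\lambda-\frac12}20{\lambda+\frac12},\qquad B_{12}=-4B_{21}-\frac{8\omega}{2\lambda+1},\\
B_{11}=(4a+2)B_{21}-1+\frac{8a\omega}{2\lambda-1},\qquad B_{22}=(4a-2)B_{21}-1+\frac{(8a-4)\omega}{2\lambda+1}.
\end{gather*}
\textbf{(III)} Unless $\alpha=\beta$ and $a_{11}=0$, in which case $A_{11}$ commutes with $A_0$,
\begin{gather*}
A_{11}=\mxx{\lambda+d}2{2\varepsilon}{\lambda-d},\qquad 2ad+(\lambda+1)(4\varepsilon+d^2)=0,\\
dB_{11}=\lambda(\varepsilon B_{12}-B_{21})-2B_{21},\qquad dB_{22}=\lambda(\varepsilon B_{12}-B_{21})+2\varepsilon B_{12},\\
d^2(1-\lambda^2B_{12}B_{21})=\lambda^2(B_{21}+\varepsilon B_{12})^2.
\end{gather*}
For every pair, $\det W$ is a constant multiple of $(1-x)^{-\lambda-2-\gamma}(1+x)^{-\lambda-2+\gamma}$. In (I), (II), (III),
\[
W=Q(x)\,(1-x)^{-(\lambda+2+\gamma+\sigma_-)/2}(1+x)^{-(\lambda+2-\gamma+\sigma_+)/2}
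\]
with $Q$ rational and $(\sigma_-,\sigma_+)=(0,0),(0,1),(1,1)$ respectively.
\end{thm}

Family (I) was classified by Calder\'on, Gonz\'alez, Pacharoni, Simondi and Zurri\'an \cite{CGPSZ}. Families (II) and (III) are due to Casper, and parts of (I) and (II) go back to Gr\"unbaum \cite{G}. Family (VII) with $j=1$ was studied by Bono Parisi and Pacharoni \cite{BP}. Family (IX) comes from splitting Jacobi polynomials into even and odd parts, a construction treated by Dur\'an and Gr\"unbaum \cite{DG2}. Weights of the kind in (X) occur in Dunkl's work on dihedral groups \cite{Du}.

\section{Background}
\subsection{The matrix Bochner problem}
Dur\'an \cite{D} posed the problem of finding all weight matrices whose orthogonal polynomials are eigenfunctions of a second-order operator. Casper and Yakimov \cite{CY} solved it in terms of Darboux transformations when the algebra of differential operators of the weight is full. The examples of \cite{BP} show that this hypothesis can fail for the pairs considered here. We use none of these results.

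\subsection{The symmetry equations}
Put $s(H)=HW-WH^T$, and call a matrix function $H$ \textbf{$W$-symmetric} if $s(H)=0$. The following criterion is from \cite{DG,GPT}. We include a proof.

\begin{lem}\label{symm}
For a real weight matrix $W$, the operator $\D$ is symmetric if and only if
\begin{gather}
2(qW)'=AW+WA^T,\label{pearson}\\
s(A)'=2s(A_0),\label{aux}\\
qW\to0\quad\text{and}\quad s(A)\to0\qquad\text{as }u\to0,1.\label{bdry}
\end{gather}
\end{lem}
\begin{proof}
Extend $W$ by zero. Since polynomials are dense in $C^2[0,1]$, symmetry means that
\[
(qy''+y'A+yA_0)W=(qyW)''-(yWA^T)'+yWA_0^T
\]
as distributions on $\mathbb R$, for all smooth row vectors $y$. Comparing the coefficients of $y'$ and $y$, this says that \eqref{pearson} and \eqref{aux} hold as distributions on $\mathbb R$. Their right sides are integrable. So it is equivalent to require that they hold on $(0,1)$ and that \eqref{bdry} holds.
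\end{proof}

\section{Two symmetric matrix polynomials}
Write $A=(\sigma+q')I+N$ with $\sigma$ scalar and $N$ traceless, and let $C$ be the traceless part of $A'-2A_0$. Define
\[
F=\sigma N+qC,\qquad G=F'-\tfrac12[N,C],\qquad \nabla H=H'-\frac{[N,H]}{2q}.
\]
Then $F$ and $G$ are traceless, $\deg F\le2$, $\deg G\le1$, and $G=\nabla F$.

\begin{prop}\label{key}
Let $W$ be any symmetric solution of \eqref{pearson}, not necessarily definite. Then
\begin{equation}\label{deriv}
q\,s(H)'=s(q\nabla H+\sigma H)
\end{equation}
for every smooth $H$. Equation \eqref{aux} is equivalent to $s(F)=0$, and it implies $s(G)=0$.
\end{prop}
\begin{proof}
Equation \eqref{pearson} reads $2qW'=2\sigma W+NW+WN^T$. Hence
\[
2q\,s(H)'=s\bigl(2qH'-[N,H]+2\sigma H\bigr)+Ns(H)+s(H)N^T.
\]
The last two terms cancel, because $s(H)$ is a skew $2\times2$ matrix and $\tr N=0$. This proves \eqref{deriv}. Taking $H=N$ gives $q\bigl(s(A)'-2s(A_0)\bigr)=s(F)$. Taking $H=F$ gives the last assertion.
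\end{proof}

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We apply the next lemma pointwise.

\begin{lem}\label{linear}
Let $W$ be positive definite, and let $H,K$ be traceless and $W$-symmetric.
\begin{enumerate}
\item If $H\ne0$, then $H$ has distinct real eigenvalues, and $W$ is diagonal in an eigenbasis of $H$.
\item If $H$ and $K$ share an eigenvector, then they commute.
\item If $[H,K]\ne0$, then any symmetric $V$ with $HV$ and $KV$ symmetric is a multiple of $[H,K]J$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $W=TT^T$. Then $T^{-1}HT$ and $T^{-1}KT$ are symmetric, which gives (1) and (2). In (3), $[H,K]$ is conjugate to a nonzero skew matrix, so its square is a nonzero scalar. Also $[H,K]V$ is skew, hence a multiple of $J$. Now multiply by $[H,K]$.
\end{proof}

\begin{remk}
The condition $s(F)=0$ is a form of the criterion of Dur\'an and Gr\"unbaum \cite{DG}. Recovering a symmetric matrix as a commutator times $J$ is Casper's idea \cite[Section 5.2]{C}; he applies it to the norms of the orthogonal polynomials. The linear polynomial $G$ lets us apply it to the weight itself.
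\end{remk}

Call a polynomial vector or matrix \textbf{primitive} if its entries have no common complex zero. By B\'ezout's identity, if a scalar function times a primitive vector or matrix is polynomial, then the scalar function is a polynomial.

The next three sections prove Theorem \ref{main}, according as $[F,G]\ne0$, or $[F,G]=0\ne F$, or $F=0$. In each listed family the matrices $A(0),A(1),A_0$ do not all commute, so the listed pairs are irreducible, even over $\mathbb C$. We write $A_0=(a_{ij})$ and, in Sections \ref{noncomm} and \ref{comm}, translate so that $a_{22}=0$.

\section{The noncommuting case}\label{noncomm}
\subsection{Reduction to polynomials}
\begin{lem}\label{poly}
Let $P$ be a polynomial matrix that is positive definite on $(0,1)$. Then $W=wP$, $A=\tau I+M$ and $A_0$ form a pair if and only if, for some polynomial $h$,
\begin{gather}
MP=q(P'+hJ),\label{P1}\\
\tau h+qh'=a_{11}P_{12}+a_{12}P_{22}-a_{21}P_{11}.\label{P2}
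\end{gather}
\end{lem}
\begin{proof}
Equation \eqref{pearson} is the symmetric part of \eqref{P1}. For a pair,
\[
w(MP-PM^T)=s(A)=2\int_0^us(A_0)=O(u^\alpha).
\]
So $MP-PM^T$ vanishes at $0$, and likewise at $1$. It therefore equals $2qhJ$ for a polynomial $h$, which gives \eqref{P1}. Conversely, \eqref{P1} gives $s(A)=2qwhJ$. Then \eqref{bdry} holds, and \eqref{aux} is \eqref{P2}.
\end{proof}

Now let $(W,\D)$ be a pair with $[F,G]\neq0$. By Proposition \ref{key}, Lemma \ref{linear}(3) and continuity, $W=wP$ for a positive function $w$ and a primitive $P$ with
\[
\deg P\le3.
\]
Equation \eqref{pearson} gives $2\frac{(qw)'}wP=AP+PA^T-2qP'$, so $(qw)'/w$ is a polynomial of degree at most one. Thus we may take $w=u^{\alpha-1}v^{\beta-1}$, with $\alpha,\beta>0$ by integrability, and Lemma \ref{poly} applies. From \eqref{P1} we get $q(\det P)'=\tr M\det P$. So for some integers $m,n\ge0$ with $m+n\le6$,
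\begin{equation}\label{det}
\det P=\text{const}\cdot u^mv^n,\qquad\tr M=mv-nu,\qquad M(0)P(0)=M(1)P(1)=0.
\end{equation}

\subsection{Diagonal weights}
Suppose that $P$ is diagonal after conjugation. Then $P_{11}$ and $P_{22}$ are coprime, and \eqref{P1} gives
\[
M_{12}P_{22}=qh=-M_{21}P_{11}.
\]
If $h=0$, then $A$ is diagonal, and \eqref{P2} shows that either $A_0$ is diagonal, or $P$ is constant and $M=0$. Both give $[F,G]=0$. So $h\ne0$. Then $P_{11}$ divides $M_{12}$ and $P_{22}$ divides $M_{21}$, which forces $h$ to be a constant $k$ and $P_{11},P_{22}$ to have degree one. By \eqref{det} we may take $P=\diag(v,u)$ and $k>0$. Equations \eqref{P1} and \eqref{P2} now give family (III).

\subsection{The normal form}
From now on $P$ is not diagonal in any basis. By Lemma \ref{linear}(1), no nonzero constant traceless matrix is $W$-symmetric.

\begin{lem}
The matrices $P(0)$ and $P(1)$ have rank one and different ranges.
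\end{lem}
\begin{proof}
If $P(0)$ is invertible, then $M(0)=0$, so $N=uN'$ and $F=uL$ with $L$ linear. The matrix $(G-L)/u=L'-\frac12[N',C]$ is constant, traceless and $W$-symmetric, hence zero. Then $[F,G]=0$, a contradiction. The same argument applies at $1$.

Suppose that both ranges are $\mathbb Re_1$. Then $Me_1=0$ and $M_{22}=mv-nu$. By \eqref{P1}, $P_{22}$ is a constant multiple of $u^mv^n$, so $m+n\le3$. Since $GP=PG^T$, both $G(0)$ and $G(1)$ preserve $\mathbb Re_1$, so $G_{21}=0$. On the other hand, the definitions give
\[
F_{21}=qC_{21},\qquad G_{21}=\tfrac12C_{21}\bigl((2-m)v-(2-n)u\bigr).
\]
Hence $C_{21}=0$, and $F$ and $G$ share the eigenvector $e_1$. This contradicts Lemma \ref{linear}(2).
\end{proof}

Take the two ranges to be $\mathbb Re_1$ and $\mathbb Re_2$. By \eqref{det}, $P$ and $M$ have the form \eqref{normal}. Here $\deg X,\deg Z\le2$, $\deg Y\le1$, $Y\ne0$, and $X(0),Z(1)>0$. After a reflection, $m\ge n\ge1$. Equation \eqref{P1} says that $h=bZ-nuY-(qY)'$ and
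\begin{align}
vX'+(n-1)X&=bvY,\label{X}\\
uZ'-(m-1)Z&=-cuY,\label{Z}\\
2qY'&=\bigl((m-2)v-(n-2)u\bigr)Y+bZ-cX.\label{Y}
\end{align}
For $m\ge2$, evaluation at $0$ gives
\begin{equation}\label{zero}
Z(0)=0,\qquad cX(0)=(m-2)Y(0).
\end{equation}
We may still rescale by conjugating with a diagonal matrix.

\subsection{Solving the equations}\label{solve}
\emph{Case $m=1$.} Choose constants $(X_0,Z_0)\ne(0,0)$ with $bZ_0=cX_0$. Then $(X_0,0,Z_0)$ solves \eqref{X}--\eqref{Y}, so $V=w\diag(vX_0,uZ_0)$ solves \eqref{pearson}. For $H=F,G$, the relation $HP=PH^T$ gives $H_{21}(0)=H_{12}(1)=0$. Hence
\[
FV-VF^T=qw\ell J,\qquad GV-VG^T=qw\kappa J,
\]
with $\deg\ell\le1$ and $\kappa$ constant. Since $\sigma=\tau-q'/2$, identity \eqref{deriv} for $V$ and $F$ reads $q'\ell=2q(\kappa-\ell')$. So $\ell$ vanishes at both endpoints, and $\ell=\kappa=0$. By Lemma \ref{linear}(3), $W$ is proportional to $V$. This contradicts $Y\neq0$.

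\smallskip
\emph{Case $m=2$.} Here $c=0$ by \eqref{zero}, and \eqref{Z} lets us take $Z=u$. Then \eqref{Y} reads $2vY'+(n-2)Y=b$. So $Y$ is constant, and we may take $Y=1$ and $b=n-2$. Now \eqref{X} gives $X=v+kv^{n-1}$, with $k>0$ because $\det P=ku^2v^n$. We have $h=-1$. The entries of $P$ form a basis of the polynomials of degree at most two, so \eqref{P2} has a unique solution $A_0$. These are families (I) and (II).

\smallskip
\emph{Case $m\ge3$.} If $Y(0)=0$, then $c=0$, so \eqref{Z} makes $Z$ a constant multiple of $u^{m-1}$, and $m=3$. The coefficient of $u$ in \eqref{Y} then gives $Y=0$, which is excluded. So we may write
\[
X=v+eu+gu^2,\qquad Y=1+yu,\qquad Z=u+zu^2,\qquad c=m-2,
\]
where $Z'(0)=1$ comes from \eqref{Z}. The constant term of \eqref{X} and the remaining coefficients of \eqref{Z} and \eqref{Y} give
\begin{equation}\label{rel}
\begin{gathered}
b=e+n-2,\qquad(m-3)z=(m-2)y,\\
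(m-3)e=(m-4)y,\qquad(m-2)g=bz+(6-m-n)y.
\end{gathered}
\end{equation}
Since $h=-1+(e-2y)u+O(u^2)$, the two lowest coefficients of \eqref{P2} give
\begin{equation}\label{low}
a_{21}=\alpha,\qquad a_{11}=(\alpha+1)(e-2y)+\alpha(e-1)+\beta.
\end{equation}
Both sides of \eqref{P2} have degree at most three. What remains of it is therefore its value at $1$ and its coefficient of $u^3$.

Suppose that $n\ge2$. Then \eqref{X} gives $X(1)=0$, so $g=-e$ and
\[
\det P=q^2\bigl((1+eu)(1+zu)-(1+yu)^2\bigr).
\]
If $m=4$, then $e=0$ and $z=2y$, so $\det P\le0$. If $m=3$, then $y=0$, $e(1+z)=(2-n)z$ and $h=-1+eq$. The rest of \eqref{P2} gives
\[
a_{12}=\frac\beta{1+z},\qquad e(1+z)(2\alpha+\beta+2)=\beta z.
\]
Comparing signs shows that $z=e=0$, so $\det P=0$. Both outcomes are impossible.

Thus $n=1$. Now $h(1)=bZ(1)$, and \eqref{P2} at $1$ gives $a_{12}=-b\beta$. In particular $b\neq0$, since otherwise $A$ and $A_0$, and with them $F$ and $G$, would be lower triangular. The relations \eqref{rel} leave three possibilities.
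\begin{itemize}
\item If $m=3$, then $y=0$. Equation \eqref{X} gives $g=0$, so $z=0$. With $k=e$ we have $\det P=ku^3v$ and $h=-1+ku$, and \eqref{P2} has no $u^3$ term. This is (IV).
\item If $m=4$, then $(e,y,z,g)=(0,-2k,-4k,k)$ for some $k$. Here $\det P=k(1-4k)u^4v$ and $h=-1+4ku$. The $u^3$ term of \eqref{P2} gives $2a_{11}=4\beta-\alpha$. With \eqref{low}, this is (V).
\item If $m=5$, then $(e,y,z,g)=(-k,-2k,-3k,k+k^2)$ for some $k$. Here $\det P=k^2(1-3k)u^5v$ and $h=-1+3ku-k(1-3k)u^2$. The $u^3$ term of \eqref{P2} gives
\[
(\alpha+\beta+2)(1-3k)=2a_{11}+(1+k)(\alpha-3\beta).
\]
With \eqref{low}, this is (VI).
\end{itemize}
Conversely, each row of the table satisfies \eqref{X}--\eqref{Y} and \eqref{P2}, and has $P_{22}>0$ and $\det P>0$ on $(0,1)$. By Lemma \ref{poly} it defines a pair.

\section{The commuting case}\label{comm}
\subsection{Splitting the weight}
Let the pair be irreducible, with $F\ne0$ and $[F,G]=0$. Write $F=\varphi E$ with $\varphi$ a scalar polynomial and $E$ primitive. Then $E^2=\delta I$, where $\delta>0$ on $(0,1)$ by Lemma \ref{linear}(1). Commuting traceless $2\times2$ matrices are proportional, so $\nabla E$ is a scalar function times $E$. Applying the derivation $\nabla$ to $E^2=\delta I$ identifies this function:
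\begin{equation}\label{E}
\nabla E=\frac{\delta'}{2\delta}E,\qquad G=\Bigl(\varphi'+\frac{\varphi\delta'}{2\delta}\Bigr)E.
\end{equation}
Since $q\nabla E$ and $G$ are polynomial, every complex zero of $\delta$ is a zero of both $q$ and $\varphi$.

If $E$ were constant, then $N$, $C$ and $A_0$ would commute with it, and the pair would be reducible by Lemma \ref{linear}(1). So $\deg E\geq1$ and $\deg\varphi\le1$. After scaling $E$ and reflecting, either $\delta=1$, or else $\deg E=1$, $\varphi$ is a constant multiple of $u$, and $\delta\in\{u,u^2\}$.

The $W$-symmetric involution $R=E/\sqrt\delta$ satisfies $2qR'=[N,R]$, so $RW$ solves \eqref{pearson}. Hence $W$ is the sum of the two solutions $\frac12(I\pm R)W$, which are positive semidefinite of rank one. Multiplying either by $F$ only rescales it, so both solve \eqref{aux}, by Proposition \ref{key}. Thus
\[
W=w_1p_1p_1^T+w_2p_2p_2^T,
\]
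where the $p_i$ are eigenvectors of $E$ and, for now, the $w_i$ are just positive functions. Put $\tau_i=(qw_i)'/w_i$. For the $i$th summand, \eqref{pearson} and \eqref{aux} are equivalent to
\begin{equation}\label{rankone}
Ap_i=2qp_i'+\tau_ip_i,\qquad A_0p_i=qp_i''+\tau_ip_i'+\mu_ip_i
\end{equation}
for some scalar function $\mu_i$. This summand contributes $2qw_i(p_i'p_i^T-p_ip_i'^T)$ to $s(A)$.

\subsection{Polynomial eigenvectors}
Suppose that $\delta\in\{1,u^2\}$. Then the $p_i$ can be chosen polynomial and primitive. By \eqref{rankone}, $\tau_i$ is a polynomial of degree at most one. So $w_i$ is a constant multiple of $u^{\alpha_i-1}v^{\beta_i-1}$, with $\alpha_i,\beta_i>0$ by integrability, and \eqref{bdry} is automatic. Also
\[
E=\pm\frac{\sqrt\delta}{\det(p_1,p_2)}\,(p_1p_2^T+p_2p_1^T)J,
\]
and the matrix in parentheses is primitive of degree $\deg p_1+\deg p_2$. Hence $\det(p_1,p_2)$ is a constant multiple of $\sqrt\delta$, and $\deg p_1+\deg p_2=\deg E\in\{1,2\}$.

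Suppose first that one eigenvector is constant. We may take $p_1=e_1$ and $p_2=(\pi,\sqrt\delta)^T$. Then $a_{21}=0$, and \eqref{rankone} gives $\tau_2(\sqrt\delta)'+\mu_2\sqrt\delta=0$ with $\mu_2$ polynomial. As $\tau_2(0)>0$, this excludes $\delta=u^2$. So $\delta=1$, $\mu_2=0$, $j=\deg\pi\in\{1,2\}$, and
\[
q\pi''+\tau_2\pi'=a_{11}\pi+a_{12},\qquad a_{11}=-j(j-1+\alpha_2+\beta_2)\ne0.
\]
A triangular conjugation makes $a_{12}=0$ and $\pi$ monic. Then $\pi$ is the monic Jacobi polynomial for $w_2$, and \eqref{rankone} gives the matrices of (VII). It remains to require that $2q\pi'+(\tau_2-\tau_1)\pi$ have degree at most one. For $j=2$ we have $\pi=u^2-\frac{2(\alpha_2+1)}{\alpha_2+\beta_2+2}u+\text{const}$, so this requirement is exactly the parameter condition in (VII).

Otherwise both eigenvectors have degree one and their determinant is constant. We may then take $p_i=(u-s_i,1)^T$ with $s_1\neq s_2$. The second equation of \eqref{rankone} gives $a_{21}=\mu_i=0$ and $\tau_i=a_{11}(u-s_i)+a_{12}$, where $a_{11}=\tau_i'\ne0$. A further conjugation makes $p_i=(\tau_i,1)^T$, and \eqref{rankone} becomes
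\[
A=\mxx{\tau_1+\tau_2}{2a_{11}q-\tau_1\tau_2}10,\qquad A_0=\diag(a_{11},0).
\]
This $A$ has degree one exactly when $a_{11}=-2$, which is (VIII). Conversely, (VII) and (VIII) satisfy \eqref{rankone} and \eqref{bdry}, so they are pairs.

\subsection{Algebraic eigenvectors}
Suppose that $\delta=u$, and write $E=E_0+uE_1$. Then $E_0^2=E_1^2=0$ and $E_0E_1+E_1E_0=I$, so in a suitable basis $E=\left(\begin{smallmatrix}0&1\\u&0\end{smallmatrix}\right)$. Equation \eqref{E} gives
\[
N=\tfrac v2\diag(-1,1)+\nu E
\]
with $\nu$ constant. As $F(0)=0$, we have $\sigma=(1-\theta)u$ for some $\theta$. As $F/u=(1-\theta)N+vC$ is a constant multiple of $E$, we get $C=\frac{\theta-1}2\diag(-1,1)$. These are the coefficients of (IX), with $\alpha=\theta-\nu$ and $\beta=\theta+\nu$.

The eigenvectors of $E$ are $p_\pm=(1,\pm t)^T$. They satisfy \eqref{rankone} with $\tau_\pm=\frac v2-\theta u\pm\nu t$ and $\mu_\pm=\frac\theta2$. Integration gives
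\[
w_\pm=k_\pm t^{-1}(1\mp t)^{\alpha-1}(1\pm t)^{\beta-1},\qquad
s(A)_{21}=\sum_\pm\pm k_\pm(1\mp t)^\alpha(1\pm t)^\beta.
\]
So $W$ is integrable exactly when $\alpha,\beta>0$, and then \eqref{bdry} holds exactly when $k_+=k_-$. The pair is diagonal if $\alpha=\beta$, and otherwise it is (IX).

\section{The vanishing case}
Let the pair be irreducible with $F=0$, that is, $\sigma N=-qC$.

We claim that $N(0)$ and $N(1)$ are linearly independent. If $N=0$, then $\D$ is scalar and $W$ is a function times a constant matrix, so the pair is reducible. Suppose that $N=\ell N_*\ne0$, with $\ell$ scalar and $N_*$ constant. Then the traceless part of $A_0$ is $\kappa N_*$ for some $\kappa$. By \eqref{deriv}, $q\,s(N_*)'=\sigma s(N_*)$, so $s(N_*)_{12}$ vanishes everywhere or nowhere. In the first case the pair is reducible by Lemma \ref{linear}(1). In the second, integrating \eqref{aux} over $(0,1)$ gives $\kappa=0$. Then $s(A)=\ell s(N_*)$ is constant, hence zero by \eqref{bdry}, a contradiction.

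It follows that $\sigma=0$ and $C=0$. So $A=q'I+N$, we may take $A_0=A'/2$, and \eqref{aux} is automatic. The positive definite solutions of \eqref{pearson} are $W=TST^T$, where $S$ is constant and positive definite and $T$ is a fundamental matrix of
\begin{equation}\label{system}
2qy'=Ny.
\end{equation}
Note that $\det T$ is constant. Only the endpoint conditions remain.

\begin{lem}\label{local}
Such a $W$ is integrable near $0$ and satisfies \eqref{bdry} there if and only if $N(0)$ has real eigenvalues $\pm\xi$ with $0<|\xi|<1$ and
\[
W=k_1y_1y_1^T+k_2y_2y_2^T,
\]
where $y_1,y_2$ are the Frobenius solutions of \eqref{system} at $0$ with exponents $\pm\xi/2$. The same holds at $1$.
\end{lem}
\begin{proof}
Put $K=N(0)/2\ne0$. We use two standard facts \cite[Chapter 4]{CL}. First, an eigenvalue $\rho$ of $K$ with largest real part gives a nonzero solution of the form $u^\rho$ times an analytic vector. Second, if the eigenvalues do not differ by a nonzero integer, one may take $T=U(u)u^K$ with $U$ analytic and $U(0)=I$.

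If $K$ has an eigenvalue $\rho\ge\frac12$, then one solution is $O(u^{1/2})$. Since $\det T$ is constant, $\tr W\ge\text{const}/u$, and $W$ is not integrable.

Otherwise take $T=Uu^K$. Then $\det T=1$ and $\|u^{\pm K}\|=O(u^{-r})$ for some $r<\frac12$. So $W$ is integrable near $0$, $qW\to0$, and $\widehat N=T^{-1}NT\to2K$. Since $TJT^T=J$,
\[
s(A)=\widehat NS-S\widehat N^T\longrightarrow2(KS-SK^T).
\]
By Lemma \ref{linear}(1), this limit vanishes exactly when $K$ has distinct real eigenvalues and $S$ is diagonal in an eigenbasis of $K$.
\end{proof}

Choose for $e_1$ an eigenvector of $N(0)$, and for $e_2$ an eigenvector of $N(1)$ that is not one of $N(0)$. After scaling, $N$ has the form in (X). The conditions on $a+b$ and $ab$ define $a$ and $b$, which for now may be complex conjugates. The solutions of \eqref{system} are $y=u^{\xi/2}v^{\eta/2}(f,uf')^T$, where
\[
qf''+\bigl(1+\xi-(a+b+1)u\bigr)f'-abf=0.
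\]
This is Gauss's equation. So Lemma \ref{local} at $0$ says that $W$ has the form in (X).

Let $g_1,g_2$ be the solutions with exponents $0$ and $1-\eta$ at $u=1$. For a suitable normalization of these, Gauss's connection formulas \cite[\S15.10(ii)]{N} read
\begin{align*}
\frac{f_1}{\Gamma(1+\xi)}&=\frac{g_1}{\Gamma(1+\xi-a)\Gamma(1+\xi-b)}+\frac{g_2}{\Gamma(a)\Gamma(b)},\\
\frac{f_2}{\Gamma(1-\xi)}&=\frac{g_1}{\Gamma(1-a)\Gamma(1-b)}+\frac{g_2}{\Gamma(a-\xi)\Gamma(b-\xi)}.
\end{align*}
Lemma \ref{local} at $1$ says that $W$ has no cross term in the basis $g_1,g_2$. This is \eqref{gamma}. For nonreal conjugates $a,b$, both terms of \eqref{gamma} are positive, so $a$ and $b$ are real. Since Lemma \ref{local} is an equivalence, we obtain exactly family (X). This completes the proof of Theorem \ref{main}.\qed

\section{The classifying space}
\subsection{Proof of Theorem \ref{space}}
The polynomial $xI-B$ is orthogonal to the constants, and so is its image under $\D$. That image is therefore $(A_{11}+A_0)(xI-B)$, which gives
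\begin{equation}\label{A10}
A_{10}=[B,A_0]-A_{11}B.
\end{equation}
(In the introduction of \cite{C}, this commutator and $\gamma$ are printed with the opposite signs.) In (I)--(III) we have $a_{12}a_{21}>0$. So $A_0$ can be brought to the form $\diag(a,-a)$ with $a\ne0$.

\emph{Family (I).} The table gives $A_{11}=\lambda I$ with $\lambda\neq0$, and $A_{10}=(\beta-\alpha)I+\diag(2,-2)$. So the eigenvalues of $A_{10}$ differ by $4$, and $\tr(A_0A_{10})=\tr A_{10}$ once $A_0$ is made traceless. By irreducibility $B$ does not commute with $A_0$, so we can normalize $B_{12}=1$. Then \eqref{A10} reads
\[
A_{10}=\mxx{-\lambda B_{11}}{-2a-\lambda}{(2a-\lambda)B_{21}}{-\lambda B_{22}},
\]
and these two facts give the two stated equations.

\emph{Family (II).} Put $g=\alpha/(1+k)$ and $\rho=2g/(\beta+g)$, and use the basis $(1,-1)^T$, $(2\beta/g,2)^T$. Then $A_0$ and $A_{11}$ take the stated form, with $2a=-\beta-g$ and $\lambda=-\alpha-\beta-\frac32$, and
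\[
A_{10}-A_{11}=-2A(1)=2a(\rho-2)I+\mxx\rho{4-2\rho}{\rho/2}{2-\rho}.
\]
The $(2,1)$ entry of \eqref{A10} gives $\rho=(4a-2\lambda-1)B_{21}$. Since $2\lambda\pm1$ and $4a+2\lambda-1$ are negative, the other three entries can be solved for $B_{11},B_{22},B_{12}$. This gives the stated formulas.

\emph{Family (III).} In the basis of the table, $\lambda=-\alpha-\beta-1$ and
\[
N'=-k\mxx0110,\qquad B=\lambda^{-1}\diag(\alpha-\beta-1,\ \alpha-\beta+1).
\]
Hence
\begin{gather*}
2\tr(A_0N')+(\lambda+1)\tr(N'^2)=0,\qquad\tr(N'B)=0,\\
\tr(A_0N')\tr B=(\lambda+1)\tr(A_0[B,N']),\qquad\lambda^2\bigl((\tr B)^2-4\det B\bigr)=4.
\end{gather*}
These identities are invariant under conjugation and translation. If $[A_0,N']\ne0$, we can normalize $N'=\left(\begin{smallmatrix}d&2\\2\varepsilon&-d\end{smallmatrix}\right)$. The first identity is then the first stated equation. The next two become
\[
d(B_{11}-B_{22})=-2(B_{21}+\varepsilon B_{12}),\qquad d(B_{11}+B_{22})=2(\lambda+1)(\varepsilon B_{12}-B_{21}),
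\]
which give $dB_{11}$ and $dB_{22}$. The fourth, multiplied by $d^2/4$, gives the last equation.

Finally, \eqref{pearson} gives $q(\det W)'=2\sigma\det W$, which integrates to the determinant formula. By \eqref{det}, $w$ is a constant multiple of $(\det W)^{1/2}u^{-m/2}v^{-n/2}$. This gives the stated form of $W$, with $(\sigma_-,\sigma_+)\equiv(m,n)\pmod2$.\qed

\subsection{Three families do not suffice}\label{counter}
Take $\alpha=\beta=k=1$ in (IV). This is the irreducible pair
\[
W=\mxx v{uv}{uv}{u^2},\qquad A=\mxx{1-3u}0{-u}{4-5u},\qquad A_0=\mxx3010,
\]
which can also be checked directly with Lemma \ref{symm}. For this pair,
\[
A_{11}=\mxx{-3}0{-1}{-5},\qquad B=\frac15\mxx2{-1}1{-3},\qquad\tr\bigl((A_{11}-\lambda I)B\bigr)=\frac65.
\]
In \cite[Theorem 1.5]{C}, case (I) makes $A_{11}$ scalar, case (II) makes its eigenvalues differ by $1$, and case (III) implies $\tr((A_{11}-\lambda I)B)=0$. Each of these conditions is preserved by translation, conjugation and reflection, and our pair satisfies none of them.

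The form of the weight in \cite[Theorem 1.7]{C} also fails for general irreducible pairs. In (VII), $\det W/W_{22}^2=kw_1/w_2$ is not rational when $\alpha_1-\alpha_2\notin\mathbb Z$. So $W$ is not a scalar function times a rational matrix.

Section \ref{noncomm} does show where the three families are exhaustive. They contain every pair for which $[F,G]\neq0$ and the eigenvalue gaps $m$ of $A(0)$ and $n$ of $A(1)$ are at most $2$.

\begin{thebibliography}{99}
\bibitem{BP} I. Bono Parisi and I. Pacharoni, \emph{Singular solutions of the matrix Bochner problem: the $N$-dimensional cases}, arXiv:2411.00798.
\bibitem{CGPSZ} C. Calder\'on, Y. Gonz\'alez, I. Pacharoni, S. Simondi and I. Zurri\'an, \emph{$2\times2$ hypergeometric operators with diagonal eigenvalues}, arXiv:1810.08560.
\bibitem{C} W. R. Casper, \emph{The symmetric $2\times2$ hypergeometric matrix differential operators}, arXiv:1907.12703.
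\bibitem{CY} W. R. Casper and M. Yakimov, \emph{The matrix Bochner problem}, Amer. J. Math. 144 (2022); arXiv:1803.04405.
\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
\bibitem{Du} C. F. Dunkl, \emph{Vector polynomials and a matrix weight associated to dihedral groups}, SIGMA 10 (2014), 044.
\bibitem{D} A. J. Dur\'an, \emph{Matrix inner product having a matrix symmetric second order differential operator}, Rocky Mountain J. Math. 27 (1997).
\bibitem{DG} A. J. Dur\'an and F. A. Gr\"unbaum, \emph{Orthogonal matrix polynomials satisfying second-order differential equations}, Int. Math. Res. Not. 2004, no. 10.
\bibitem{DG2} A. J. Dur\'an and F. A. Gr\"unbaum, \emph{Matrix differential equations and scalar polynomials satisfying higher order recursions}, arXiv:0812.4770.
\bibitem{G} F. A. Gr\"unbaum, \emph{Matrix valued Jacobi polynomials}, Bull. Sci. Math. 127 (2003).
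\bibitem{GPT} F. A. Gr\"unbaum, I. Pacharoni and J. Tirao, \emph{Matrix valued orthogonal polynomials of the Jacobi type}, Indag. Math. 14 (2003).
\bibitem{N} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{T} J. Tirao, \emph{The matrix-valued hypergeometric equation}, Proc. Natl. Acad. Sci. USA 100 (2003).
\end{thebibliography}
\end{document}
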